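\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\forces}{\Vdash}
\newcommand{\V}{{\bf V}}
\newcommand{\con}{\mathfrak c}
\newcommand{\rest}{{\restriction}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\MA}{{\bf MA}}
\newcommand{\Fus}{{\bf Fus}}
\newcommand{\nor}{{\rm nor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Martin's Axiom for non-ccc tree forcings\\ with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
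\maketitle

\section{Introduction}

This paper is about forcing axioms for definable forcing notions when the
continuum is large. We start from \cite{RS1}, where Ros{\l}anowski and Shelah
show that under $\MA$ every atomless ccc forcing notion of size less than
$\con$ adds a Cohen real, and that $\MA_{\omega_1}(\p)$ implies
$\Sigma^1_3(\p)$--absoluteness for every $\p$. Many of the standard forcing
notions which add no Cohen reals, such as those of Sacks and Silver and the
$\limsup$ creature forcings of \cite{RS2}, have simple definitions but are not
ccc. Martin's Axiom does not control them: under $\MA$, Sacks forcing may
collapse the continuum \cite{JMS}. The Proper Forcing Axiom applies to them,
but it implies $\con=\aleph_2$, and iterating them with countable support does
not give a larger continuum either. We show that Martin's Axiom can be
extended to a wide class of such forcing notions, all at once, with no bound
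on the continuum.

In Section 2 we define this class, the {\em finitary} forcing notions, by three
short conditions on a family of finitely branching trees. It includes Sacks
forcing, Silver forcing and the $\limsup$ forcings of tree type and of product
type, and it is closed under countable products. It also includes forcing
notions which add no reals (see \ref{examples}).

In Section 3 we prove the main result, Theorem \ref{main}. It says that the
fusion lemma, which in ZFC handles countably many dense sets, may hold for any
family of fewer than $\con$ dense sets:
\begin{quote}
{\em If $\kappa=\kappa^{<\kappa}>\aleph_1$, then in a cofinality preserving
extension $\MA$ holds, $\con=\kappa$, and the following is true for every
finitary $\p$. Given fewer than $\con$ open dense subsets of $\p$, each
condition has an extension $q$ such that every one of the given sets has a
finite subset which is predense above $q$.}
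\end{quote}

Section 4 contains applications. In this model every finitary forcing notion
satisfies the forcing axiom for fewer than $\con$ dense sets and preserves all
cofinalities. The Silver ideal has additivity $\con$. The dual distributivity
number $\mathfrak H$ equals $\con$, and every quotient of ${\cal P}(\omega)$ by
an $F_\sigma$ ideal is ${<}\con$--distributive (see \ref{conseq}). Finally,
$\MA+\con=\kappa$ remains true after adding a Sacks real (see \ref{preserve}).
A Cohen real, in contrast, always destroys $\MA_{\omega_1}$ \cite{Ro}.

The closest earlier work is that of Veli\v{c}kovi\'c \cite{Ve}, who treated
Sacks forcing with a large continuum by means of its ccc suborders. For Sacks
forcing itself, the forcing axiom and the preservation of cardinals should be
credited to that paper. The value $\mathfrak H=\aleph_2$ was known to be
consistent \cite{Ha}, and Brendle \cite{Br} showed that $\MA$ with a large
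continuum allows $\mathfrak H=\aleph_1$. We know of no earlier model in which
$\mathfrak H$, or the additivity of the Silver ideal, exceeds $\aleph_2$.
Carlson and Laver \cite{CL} proved that a Sacks real may preserve
$\MA_{\omega_1}$. Our proof uses two classical ideas: sealing antichains by a
generic fusion, due to Jensen \cite{Jn}, and filling a gap in a ccc iteration at
the moment it appears, as in Laver \cite{La}. The method does not cover
$\liminf$ creature forcings or iterations of finitary forcings, and no theorem
of this kind can cover all definable proper forcing notions (see \ref{limits}).
\medskip

\noindent{\bf Notation:} As in \cite{RS1}, the stronger of two conditions is the
greater one, and $\MA_\lambda(\p)$ says that each condition of $\p$ belongs to a
filter meeting $\lambda$ prescribed dense sets. We write $\p\lessdot\q$ if $\p$
is a complete suborder of $\q$.

We work inside a finitely branching tree $T\subseteq\omega^{<\omega}$. A {\em
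tree} is a nonempty subtree of $T$ without maximal nodes. The set of nodes of
length $n$ in a tree $p$ is $p[n]$, and $[p]$ is the set of branches of $p$. The
sets $\{p:p[n]=s\}$ generate a compact metrizable topology on the set of trees.
We put
\[q\subseteq_n p\quad\mbox{ iff }\quad q\subseteq p\ \mbox{ and }\ q[n]=p[n].\]
If $\emptyset\neq s\subseteq p[n]$, then $p|s$ is the tree of those nodes of $p$
which are comparable with a member of $s$, and $p|\nu$ means $p|\{\nu\}$. For a
set $t$ of nodes of length $m\geq n$ we let $t\rest n=\{\nu\rest n:\nu\in t\}$.

\section{Finitary forcing notions}

Here we describe the forcing notions and the axiom with which we shall work.

\begin{definition}
\label{finitary}
Let $\p$ be a nonempty set of trees, ordered by: $p\leq q$ iff $q\subseteq p$.
A {\em shape of level $n$} is a set of the form $r[n]$ with $r\in\p$. We call
$\p$ {\em finitary} if
\begin{description}
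\item[(a)] $\p$ is a $G_\delta$ set of trees,
\item[(b)] if $p\in\p$ and $s\subseteq p[n]$ is a shape, then $p|s\in\p$,
\item[(c)] if $r\subseteq p$ are in $\p$ and $n\in\omega$, then there is
$q\in\p$ such that $q\subseteq_n p$ and $q|r[n]=r$.
\end{description}
A tree $p|s$ as in (b) is a {\em piece} of $p$, and we write
$p|s\sqsubseteq p$. A condition $q$ as in (c) is an {\em $n$--amalgam of $r$ into
$p$}. We say that $\p$ {\em has cones} if all one-element subsets of shapes are
shapes, and that $\p$ is {\em free} if all nonempty subsets of shapes are
shapes.
\end{definition}

For $p,u\in\p$ we have $p\sqsubseteq u$ exactly when $p=u|p[m]$ for all large
$m$. In particular $\sqsubseteq$ is transitive. We identify $\p$ with its
$G_\delta$ code, reinterpreted in each model. Being a shape is a $\Sigma^1_1$
property and being finitary is a $\Pi^1_2$ property of the code, so both are
absolute for forcing extensions.

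\begin{proposition}
\label{examples}
The following forcing notions are (isomorphic to) finitary ones.
\begin{enumerate}
\item Sacks forcing, and the $\limsup$ tree forcings. For the latter, each node
$\nu$ has a real-valued norm $\nor_\nu$ on the nonempty sets of its immediate
successors. A tree is a condition if, along each of its branches, the norms of
its successor sets have $\limsup$ equal to $\infty$. These forcings are free.
\item The $\limsup$ product forcings. Here $F_n$ are finite sets, and conditions
are sequences $\langle c_n:n\in\omega\rangle$ with
$\emptyset\neq c_n\subseteq F_n$ and $\limsup_n\nor_n(c_n)=\infty$. Silver
forcing is an example. These forcings have cones.
\item Full products of countably many finitary forcing notions. The product has
cones if all the factors do.
\item ${\cal P}(\omega)\setminus{\cal I}$, for a proper $F_\sigma$ ideal
$\cal I$ containing the finite sets. Smaller sets are stronger.
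\item The partitions of $\omega$ into infinitely many classes. Coarser
partitions are stronger.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Perfect trees form a $G_\delta$ set. By compactness, the requirement that
every branch passes through a node of length ${\geq}k$ and norm ${\geq}k$ is
open. This gives (a). Restriction to any nonempty subset of a level gives a
condition. As an amalgam take the union of $r$ and the trees $p|\nu$ for
$\nu\in p[n]\setminus r[n]$.

2) Identify a condition with the tree of $\prod_n c_n$. Then (a) is clear, and a
restriction changes only finitely many $c_n$. An $n$--amalgam of $\bar d$ into
$\bar c$ is $\langle c_0,\ldots,c_{n-1},d_n,d_{n+1},\ldots\rangle$.

3) Represent $\langle p_i:i\in\omega\rangle$ by the tree whose $n$th level is
$\prod_{i<n}p_i[n]$. This is a homeomorphism of the product of the spaces of
trees onto a closed set, so (a) holds. Restrictions and amalgams at level $n$
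are taken coordinatewise, at level $n$ for $i<n$ and at level $0$ for $i\geq n$.

4) Represent $A$ by the tree of characteristic functions of subsets of $A$.
Clause (a) holds because $\cal I$ is $F_\sigma$. The pieces of $A$ are its
cofinite subsets, and $(A\cap n)\cup(B\setminus n)$ is an $n$--amalgam of $B$
into $A$.

5) Represent $X$ by the tree of functions from $\omega$ to $2$ which are constant
on the classes of $X$. Having infinitely many classes is a $G_\delta$ property.
Shapes of level $n$ correspond to partitions of $n$, and pieces of $X$ are
obtained by gluing finitely many classes. Let $Y$ be coarser than $X$. To get an
$n$--amalgam, keep the $Y$--classes which are disjoint from $n$. In each of the
other $Y$--classes, keep apart the $X$--classes which meet $n$, and attach all
the remaining $X$--classes to the first of them.
\end{proof}

\begin{definition}
\label{capture}
Let $\p$ be finitary.
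\begin{enumerate}
\item Let $s$ be a shape of level $n$ and $E\subseteq\p$. A condition $u$ {\em
captures} $(E,s)$ if for some $m\geq n$ the following holds:
\begin{quote}
for each shape $t\subseteq u[m]$ with $t\rest n=s$ there are a shape
$t'\subseteq t$ with $t'\rest n=s$ and $e\in E$ such that $u|t'\subseteq e$.
\end{quote}
If $n=0$ we just say that $u$ captures $E$.
\item $\Fus_\lambda(\p)$ is the statement: if $D_i\subseteq\p$ (for $i<\lambda$)
are open dense, $p\in\p$ and $n\in\omega$, then some condition $q\subseteq_n p$
captures every $D_i$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{caprem}
Suppose that $u$ captures $(E,s)$ and $r\subseteq u$ is a condition. Then $r$
captures $(E,s)$ with the same $m$. If moreover $r[n]=s$, then taking $t=r[m]$ we
find a piece $r'$ of $r$ such that $r'[n]=s$ and $r'$ is contained in a member of
$E$. Only finitely many members of $E$ are needed for this. In particular, if
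$u$ captures $E$ then a finite subset of $E$ is predense above $u$. If $\p$ has
cones and $u$ captures an open set $D$, then $u|\nu\in D$ for all sufficiently
long $\nu\in u$.
\end{remark}

\section{Long fusion}

A decreasing sequence of trees cannot be continued for uncountably many steps.
We therefore replace single conditions by countable families of them, and we
show that a suitably chosen chain of such families can always be continued by a
ccc forcing. Until Theorem \ref{main}, $\p$ is a fixed finitary forcing notion.

\begin{definition}
\begin{enumerate}
\item A {\em stock} is a nonempty countable set $Q\subseteq\p$ which is closed
under pieces, and in which any two members are pieces of a third one.
\item For stocks $Q,Q'$ we write $Q\preceq Q'$ if
\begin{description}
\item[$(\alpha)$] each member of $Q'$ is contained in a member of $Q$,
\item[$(\beta)$] if $r\in Q'$, $p\in Q$, $r\subseteq p$ and $n\in\omega$, then
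$Q'$ contains an $n$--amalgam of $r$ into $p$.
\end{description}
\item A nonempty set $R\subseteq\p$ is a {\em closed family} if it is closed
under pieces and contains an $n$--amalgam of $r$ into $p$ whenever
$r\subseteq p$ are in $R$ and $n\in\omega$. For a shape $s$ of level $n$ we let
$R_s=\{p\in R:p[n]=s\}$, with the order of $\p$. Compatibility in $R_s$ means
having a common extension in $R_s$.
\item A stock $Q\subseteq R$ {\em covers} $R$ if for all $p\in R$ and
$n\in\omega$ there is $q\in R$ such that $q\subseteq_n p$ and $q$ is contained in
a member of $Q$.
\end{enumerate}
\end{definition}

All these notions are absolute. The pieces of a single condition form a stock.

\begin{lemma}
\label{stocks}
\begin{enumerate}
\item Suppose that $r,p,u,v\in\p$, $n\leq m$ and
\[r\subseteq p,\qquad v\subseteq_m u,\qquad p=u|p[m],\qquad r=v|r[m].\]
Then some piece of $v$ is an $n$--amalgam of $r$ into $p$.
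\item The relation $\preceq$ is reflexive and transitive.
\item If $Q\preceq Q'$, $p\in Q$ and $n\in\omega$, then $q\subseteq_n p$ for some
$q\in Q'$.
\item The union $R$ of a $\preceq$--increasing sequence of stocks
$\langle Q_i:i<\delta\rangle$, $\delta>0$, is a closed family, and each $Q_i$
covers $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $h\in\p$ be an $n$--amalgam of $r$ into $p$. As
$h[m]\subseteq p[m]\subseteq v[m]$, the tree $q=v|h[m]$ is a piece of $v$. We
have $q\subseteq u|p[m]=p$ and $q[n]=h[n]=p[n]$. Since $h|r[n]=r$, we get
$q|r[n]=v|r[m]=r$.

2) If $r\subseteq p$ are in $Q$, take $u\in Q$ of which both are pieces and apply
(1) with $v=u$ and a large $m$. Thus $Q\preceq Q$.

Let $Q\preceq Q'\preceq Q''$. Clause $(\alpha)$ for $Q,Q''$ is clear. Suppose
that $r\in Q''$, $p\in Q$, $r\subseteq p$ and $n\in\omega$. Choose $p'\in Q'$ and
$u\in Q$ with $r\subseteq p'\subseteq u$ and $p\sqsubseteq u$. Take $m$ such that
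$p=u|p[m]$ and replace $p'$ by $p'|r[m]$. Now $r\subseteq p'\subseteq p$. Let
$q'\in Q'$ be an $n$--amalgam of $p'$ into $p$, so $r\subseteq q'$. An
$n$--amalgam of $r$ into $q'$, chosen in $Q''$, is an $n$--amalgam of $r$ into
$p$.

3) Take any $r\in Q'$, then $u\in Q$ with $r\subseteq u$ and $p\sqsubseteq u$,
and then $m\geq n$ with $p=u|p[m]$. Let $v\in Q'$ be an $m$--amalgam of $r$ into
$u$ and put $q=v|p[m]$.

4) Let $r\in Q_j$, $p\in Q_i$ and $r\subseteq p$. If $j\geq i$, then $(\beta)$
provides the amalgams. If $j<i$, choose $u\in Q_j$ with $p\subseteq u$ and
$r\sqsubseteq u$. For large $m$ we have $r\subseteq p|r[m]\subseteq u|r[m]=r$.
So $r$ is a piece of $p$, hence $r\in Q_i$, and we are in the first case. That
$Q_i$ covers $R$ follows from $(\alpha)$ and (3).
\end{proof}

The next forcing notion adds a sequence $g_0\sqsubseteq g_1\sqsubseteq\ldots$ of
conditions of $\p$ by finite approximations.

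\begin{definition}
For a closed family $R$ we define a forcing notion $\bB(R)$:
\medskip

\noindent{\bf conditions} are tuples $(p_0,\ldots,p_k;m)$ such that
$p_0\subseteq\ldots\subseteq p_k$ are in $R$, $m\in\omega$ and $p_j=p_k|p_j[m]$
for $j\leq k$,
\medskip

\noindent{\bf the order} is given by: $(p_0,\ldots,p_k;m)\leq(q_0,\ldots,q_l;m')$
if and only if $k\leq l$, $m\leq m'$ and
\[q_j\subseteq_m p_j\quad\mbox{ and }\quad q_j=q_k|p_j[m]\qquad
\mbox{ for all }j\leq k.\]
\end{definition}

The order is transitive. Indeed, if the trees $r_j$ come from an extension of
$(q_0,\ldots,q_l;m')$, then for $j\leq k$ we have
$r_k|p_j[m]=(r_l|q_k[m'])|p_j[m]=r_l|q_j[m']=r_j$.
We shall extend a condition $(p_0,\ldots,p_k;m)$ in three ways:
\begin{itemize}
\item {\em raising}: increase $m$;
\item {\em shrinking} to $q\in R$ with $q\subseteq_m p_k$: replace each $p_j$ by
$q|p_j[m]$;
\item {\em appending}: add a last tree $v\in R$ such that $v|p_k[m]=p_k$.
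\end{itemize}
Let $H\subseteq\bB(R)$ be a filter in which $k$ and $m$ are unbounded. Define
trees $g_j$ by requiring $g_j[m]=p_j[m]$ whenever $(p_0,\ldots,p_k;m)\in H$ and
$j\leq k$. For each such condition,
\[g_j\subseteq_m p_j\quad\mbox{ and }\quad g_j=g_k|g_j[m]\qquad(j\leq k).
\tag{$*$}\]
If all $g_j$ belong to $\p$, then their pieces form a stock, which we call $Q_H$.

\begin{lemma}
\label{generic}
Let $R$ be a closed family.
\begin{enumerate}
\item If every $R_s$ is ccc, then $\bB(R)$ is ccc.
\item Suppose that $Q$ covers $R$, $s$ is a shape, and $E\subseteq R_s$ is
predense in $R_s$. There are countably many dense subsets of $\bB(R)$ such that,
for every filter $H$ meeting them (possibly in a forcing extension), $Q_H$ is
defined, $Q\preceq Q_H$, and all members of $Q_H$ capture $(E,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Among uncountably many conditions, uncountably many have the same $k$, $m$
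and $\langle p_j[m]:j\leq k\rangle$. The last trees of two of these have a common
extension $q$ in $R_{p_k[m]}$. Shrinking either of them to $q$ gives the same
condition.

2) Write $\p=\bigcap_i O_i$ with $O_i$ open. Fix $i,j\in\omega$. By repeating the
last tree and raising, we get a condition such that $k,m\geq j$ and every tree
with $m$th level $p_j[m]$ is in $O_i$. If $H$ meets these dense sets, then all
$g_j$ are in $\p$.

Next fix $p\in Q$ and $j\in\omega$. Consider the conditions $(p_0,\ldots,p_k;m)$
such that
\[k,m\geq j\quad\mbox{ and }\quad
(\exists u\in Q)\big(p=u|p[m]\ \ \&\ \ p_k\subseteq_m u\big).\tag{$**$}\]
They form a dense set. To see this, first shrink a given condition so that its
last tree lies inside a member of $Q$. Since $Q$ is a stock, this tree lies
inside some $u\in Q$ with $p\sqsubseteq u$. Raise $m$ so that $m\geq j$ and
$p=u|p[m]$. Append an $m$--amalgam of the last tree into $u$, chosen in $R$, and
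repeat it if necessary.

Suppose that $H$ meets these sets too. Clause $(\alpha)$ for $Q,Q_H$ is then
immediate. For $(\beta)$, let $r\in Q_H$, $p\in Q$, $r\subseteq p$ and
$n\in\omega$. Say $r=g_l|t$. Choose a condition in $H$ satisfying $(**)$ for a
$j$ greater than $l$, $n$ and the level of $t$. By $(*)$ we have
$g_k\subseteq_m u$ and $r=g_k|r[m]$. By \ref{stocks}(1), a piece of $g_k$ is an
$n$--amalgam of $r$ into $p$. Hence $Q\preceq Q_H$.

Finally we show that, for each $j$, the conditions with $k\geq j$ whose last tree
captures $(E,s)$ are dense. Let $n$ be the level of $s$, and start from a
condition with $k\geq j$ and $m\geq n$. List the finitely many shapes
$t\subseteq p_k[m]$ with $t\rest n=s$. We treat them one at a time, keeping a
tree $u\in R$ with $u\subseteq_m p_k$. At first $u=p_k$. At the step for $t$ we
have $u|t\in R_s$, so there are $e\in E$ and $r\in R_s$ with
$r\subseteq (u|t)\cap e$. Put $t'=r[m]$ and replace $u$ by an $m$--amalgam of $r$
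into $u$, chosen in $R$. Then $u|t'=r\subseteq e$, and the inclusion
$u|t'\subseteq e$ survives the later steps. The final tree $u$ captures $(E,s)$,
and we shrink the condition to it. If $H$ meets these sets, then all members of
$Q_H$ capture $(E,s)$, by $(*)$ and \ref{caprem}.
\end{proof}

\begin{corollary}
\label{step}
If $Q$ is a stock and $D\subseteq\p$ is open dense, then there is a stock
$Q'\succeq Q$ all of whose members capture $D$.
\end{corollary}

\begin{proof}
The set $R$ of all conditions contained in a member of $Q$ is a closed family
covered by $Q$, and $D\cap R$ is dense in $R$. Apply \ref{generic}(2) to the
shape of level $0$. Only countably many dense sets have to be met, so a suitable
filter exists.
\end{proof}

\begin{theorem}
\label{main}
Suppose that $\kappa=\kappa^{<\kappa}>\aleph_1$. There is a cofinality preserving
forcing extension in which $\MA$ holds, $\con=\kappa$, and $\Fus_\lambda(\p)$
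holds for all $\lambda<\kappa$ and all finitary $\p$.
\end{theorem}

\begin{proof}
We use the standard fact, behind finite support iteration, that the union of a
continuous $\lessdot$--increasing chain of ccc forcing notions is ccc and has
each term of the chain as a complete suborder. Let $\bT$ consist of all such
chains which belong to ${\cal H}(\kappa)$ and have a last term, ordered by
end-extension. Then $\bT$ is ${<}\kappa$--closed and has size $\kappa$. Let
$\dot{\bR}$ name the union of the generic chain. It is forced to be ccc and of
size $\kappa$. We force with $\bT*\dot{\bR}$. This preserves cofinalities and
forces $\con\leq\kappa^{\aleph_0}=\kappa$.

A nice $\bR$--name for a bounded subset of $\kappa$ has size less than $\kappa$.
Hence it belongs to $\V$, and it is a name with respect to a term of the generic
chain. Suppose that such a name codes an order on some $\lambda<\kappa$ and
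$\lambda$ dense subsets of it. It is dense in $\bT$ to continue the chain by
forcing with this order if it is ccc at that stage, and trivially otherwise. An
order which is ccc in the final model is ccc at that stage as well. So
$\MA_\lambda({\rm ccc})$ holds for all $\lambda<\kappa$, and $\con=\kappa$.

Now fix an infinite cardinal $\lambda<\kappa$ and $\bT*\dot{\bR}$--names for a
finitary $\p$, a condition $p\in\p$, an integer $n_0$, and open dense sets
$D_i\subseteq\p$ (for $i<\lambda$). By mixing names, we may assume that they are
forced to be such objects by every condition. Given $c\in\bT$, we find an
extension of $c$ forcing that some condition $q\subseteq_{n_0}p$ captures all the
$D_i$.

Working in $\V$, we construct a strictly increasing sequence
$\langle c_i:i\leq\lambda\rangle$ of extensions of $c$. We write $\bR_i$ for the
last term of $c_i$, and $\bR_{<\delta}=\bigcup_{i<\delta}\bR_i$ for limit
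$\delta$. Along with $c_i$ we choose $\bR_i$--names $\dot q_{i,k}$ (for
$k\in\omega$) enumerating a stock $Q_i$. We demand that
\begin{enumerate}
\item the code of $\p$, $p$ and $n_0$ have $\bR_0$--names, and $Q_0$ is the set of
pieces of $p$,
\item $\forces_{\bR_i}$``$Q_j\preceq Q_i$'' for $j<i$,
\item $c_{i+1}$ forces that, in the extension by $\dot{\bR}$, every member of
$Q_{i+1}$ captures $D_i$,
\item if $\delta$ is limit and $Q_{<\delta}=\bigcup_{i<\delta}Q_i$, then
$c_\delta$ is the union of the earlier chains followed by $\bR_{<\delta}$ and
$\bR_\delta=\bR_{<\delta}*\bB(Q_{<\delta})$, and $Q_\delta=Q_H$ for the generic
filter $H$ on $\bB(Q_{<\delta})$.
\end{enumerate}
Clause (1) is arranged by extending $c$. At a successor step apply \ref{step} in
the final model, and extend $c_i$ so as to decide a nice name for an enumeration
of the resulting stock and to make it a name for the last term. By absoluteness
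and \ref{stocks}(2) we get (2) and (3).

At a limit step, $Q_{<\delta}$ is a closed family covered by each $Q_i$
(\ref{stocks}(4)). So \ref{generic}(2) gives (2), and it also gives
\begin{description}
\item[$(\oplus_\delta)$] if $s$ is a shape and $E\in\V^{\bR_{<\delta}}$ is
predense in $(Q_{<\delta})_s$, then every member of $Q_\delta$ captures $(E,s)$.
\end{description}
The forcing notion $\bB(Q_{<\delta})$ has size at most $|\delta|$, so we may take
$\bR_\delta$ in ${\cal H}(\kappa)$. To carry on the construction we only need to
know that it is ccc. By \ref{generic}(1) this follows from the next claim.

\begin{claim}
Let $\delta\leq\lambda$ be a limit ordinal, and suppose that the construction has
been carried out below $\delta$. Then $\bR_{<\delta}$ forces that
$(Q_{<\delta})_s$ is ccc for every shape $s$.
\end{claim}

\noindent{\em Proof of the claim:} Put $R=Q_{<\delta}$ and let $n$ be the level of
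$s$. If ${\rm cf}(\delta)=\omega$, then $R_s$ has a countable dense subset by
\ref{stocks}(3).

Suppose that ${\rm cf}(\delta)>\omega$. Let $G\subseteq\bR_{<\delta}$ be generic
over $\V$ and let $E=\dot E^G$ be a maximal antichain of $R_s$. Take in $\V$ a
countable $N\prec{\cal H}(\chi)$, for a large regular $\chi$, which contains
$\dot E$ and the construction below $\delta$. Put $\gamma=\sup(N\cap\delta)$. This
is a limit ordinal less than $\delta$, and
$N\cap\bR_{<\delta}\subseteq\bR_{<\gamma}$. Since $\bR_{<\delta}$ is ccc, $G$ is
$N$--generic. As the stocks are countable,
\[R\cap N[G]=\bigcup_{i\in N\cap\delta}Q_i\subseteq Q_{<\gamma}.\]
Let $E_0=E\cap N[G]$. Then
\[E_0=\big\{\dot q_{i,k}^{\,G}: i\in N\cap\delta,\ k\in\omega,\
(\exists a\in G\cap N)(a\forces\dot q_{i,k}\in\dot E)\big\},\]
and therefore $E_0\in\V[G\cap\bR_{<\gamma}]$.

The set $E_0$ is predense in $(Q_{<\gamma})_s$. Indeed, by \ref{stocks}(3) each
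member of $(Q_{<\gamma})_s$ has an extension $q\in R_s\cap Q_i$ for some
$i\in N\cap\delta$. By elementarity, $q$ has a common extension with a member of
$E_0$ in $R_s\cap N[G]$. Hence, by $(\oplus_\gamma)$, all members of $Q_\gamma$
capture $(E_0,s)$.

Now let $r\in R_s$. By \ref{stocks}(3) we may extend it within $R_s$ and assume
that $r\in Q_j$ with $\gamma\leq j<\delta$. Then $r$ is contained in a member of
$Q_\gamma$. By \ref{caprem}, it has a piece $r'$ such that $r'[n]=s$ and $r'$ is
contained in a member of $E_0$. As $r'\in R_s$, this shows that $E_0$ is predense
in $R_s$. So $E=E_0$ is countable, and the claim is proved.
\medskip

Thus the construction reaches $\lambda$. By \ref{stocks}(3) there is
$q\in Q_\lambda$ with $q\subseteq_{n_0}p$. For each $i<\lambda$, the tree $q$ is
contained in a member of $Q_{i+1}$. Hence $c_\lambda$ forces that $q$ captures
every $D_i$.
\end{proof}

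\section{Cardinals, ideals and preservation of Martin's Axiom}

In \ref{conseq} and \ref{preserve} we assume the conclusion of \ref{main}: $\MA$
holds, $\con=\kappa>\aleph_1$, and $\Fus_\lambda(\p)$ holds for all
$\lambda<\kappa$ and all finitary $\p$.

A set $X\subseteq[T]$ is {\em $\p$--null} if the conditions $q$ with
$[q]\cap X=\emptyset$ are dense. For Sacks and Silver forcing these sets form the
Marczewski ideal and the Silver ideal. For partitions of $\omega$ into infinitely
many classes, $Y$ is {\em almost coarser} than $X$ if it becomes coarser than $X$
after gluing finitely many of its classes. The distributivity number of this
order is the {\em dual distributivity number} $\mathfrak H$. It is at most $\con$
(see \cite{Ha}).

\begin{corollary}
\label{conseq}
Let $\p$ be finitary and $\lambda<\kappa$.
\begin{enumerate}
\item $\MA_\lambda(\p)$ holds.
\item For every function $f:\lambda\longrightarrow{\rm Ord}$ in $\V^{\p}$ there is
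$F\in\V$ such that $F(i)$ is finite and $f(i)\in F(i)$ for all $i<\lambda$. The
forcing notion $\p$ preserves all cofinalities and forces $\con=\kappa$.
\item If $\p$ has cones, then a union of $\lambda$ many $\p$--null sets is
$\p$--null.
\item $\mathfrak H=\kappa$. If $\cal I$ is a proper $F_\sigma$ ideal containing
the finite sets, then forcing with ${\cal P}(\omega)/{\cal I}$ adds no sequences
of ordinals of length less than $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) We may assume that the given dense sets are open. Extend the given condition
to a condition $q$ capturing all of them. By \ref{caprem} each of them is dense
in the countable order of pieces of $q$. Apply $\MA$ to this order.

2) Capture the open dense sets of conditions deciding $\dot f(i)$, for
$i<\lambda$. This gives $F$. It follows that no regular cardinal ${\leq}\kappa$
changes its cofinality, and the larger ones are preserved because
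$|\p|\leq\kappa$. Similarly, every real in $\V^{\p}$ has a name which uses only
countably many conditions, and there are $\kappa$ such names.

3) If $q$ captures $\{r:[r]\cap X=\emptyset\}$, then $[q]\cap X=\emptyset$ by
\ref{caprem}.

4) Use the forcing notions of \ref{examples}(4,5). An open dense set in the
quotient order gives an open dense set $D$ in the finitary forcing notion. In
the quotient order each condition is equivalent to all its pieces. So a
condition which captures $D$ belongs to $D$, and the intersection of $\lambda$
such sets is dense.
\end{proof}

Recall that a forcing notion is {\em Knaster} if every uncountable family of
conditions has an uncountable pairwise compatible subfamily.

\begin{theorem}
\label{preserve}
Let $\p$ be a finitary forcing notion.
\begin{enumerate}
\item If $\p$ has cones, then it forces $\MA_\lambda(\mbox{Knaster})$ for all
$\lambda<\kappa$.
\item If $\p$ is free, then it forces $\MA+\con=\kappa$.
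\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\p$ has cones, so the generic filter determines a branch $\dot x$.
If $q$ is in the generic filter, then so is $q|(\dot x\rest n)$ for each $n$. As
usual it is enough to consider orders on an infinite cardinal $\lambda<\kappa$.
Suppose that $p$ forces that $\dot{\q}$ is such an order, Knaster in case (1) and
ccc in case (2), and that $\dot D_i$ (for $i<\lambda$) are dense in it. We look
for $r\subseteq p$ forcing that some filter meets all the $\dot D_i$.

By $\Fus_\lambda(\p)$ and \ref{caprem} there is $q\subseteq p$ such that, for all
$\alpha,\beta,i<\lambda$ and all sufficiently long $\nu\in q$:
\begin{description}
\item[(i)] either $q|\nu$ forces that $\alpha,\beta$ are incompatible in
$\dot{\q}$, or it forces that a specific ordinal is their common extension,
\item[(ii)] $q|\nu$ forces that a specific ordinal extends $\alpha$ and belongs
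to $\dot D_i$.
\end{description}
We define a forcing notion $\bS$:
\medskip

\noindent{\bf conditions} are pairs $(s,h)$, where $s\subseteq q$ is a shape and
$h:s\longrightarrow\lambda$,
\medskip

\noindent{\bf the order} is given by: if $s$ has level $n$, then
$(s,h)\leq(s',h')$ if and only if $s'$ has level ${\geq}n$, $s'\rest n=s$ and
$q|\nu\forces h(\nu\rest n)\leq_{\dot{\q}}h'(\nu)$ for all $\nu\in s'$.

\begin{claim}
$\bS$ is ccc.
\end{claim}

\noindent{\em Proof of the claim:} Consider conditions $(s,h_\xi)$ (for
$\xi<\omega_1$) with a common shape $s$ of level $n$. It suffices to find
$\xi\neq\zeta$ and a condition $r\subseteq_n q|s$ such that
\[r|\nu\forces\mbox{``$h_\xi(\nu)$ and $h_\zeta(\nu)$ are compatible''}\qquad
\mbox{ for all }\nu\in s.\]
For then, by (i), $(s,h_\xi)$ and $(s,h_\zeta)$ have a common extension with
shape $r[m]$, for any large $m$.

In case (1) we treat the nodes $\nu\in s$ one at a time. We keep a condition
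$r\subseteq_n q|s$ and an uncountable $X\subseteq\omega_1$, starting with $q|s$ and
$\omega_1$. At the step for $\nu$, take a name $\dot Y$ for an uncountable subset
of $X$ such that $r|\nu$ forces the ordinals $h_\xi(\nu)$, for $\xi\in\dot Y$, to
be pairwise compatible. Extend $r|\nu$ to capture the $\omega_1$ open dense sets
deciding the elements of $\dot Y$. One of the countably many pieces of this
extension, say $r'$, forces $X'\subseteq\dot Y$ for some uncountable $X'\in\V$.
Replace $X$ by $X'$ and $r$ by an $n$--amalgam of $r'$ into $r$. After the last
step any two members of $X$ are as required.

In case (2), order $q\times\lambda$ by letting $(\nu,\alpha)\leq(\nu',\alpha')$ if
$\nu\subseteq\nu'$ and $q|\nu'\forces\alpha\leq_{\dot{\q}}\alpha'$. If
$(\nu,\alpha)$ and $(\nu,\beta)$ are incompatible, then by (i) $q|\nu$ forces that
$\alpha$ and $\beta$ are incompatible. So this order is ccc, and by
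$\MA_{\omega_1}$ so are its finite powers. Hence there are $\xi\neq\zeta$ and
nodes $\nu^+\supseteq\nu$ of $q$ (for $\nu\in s$) such that $q|\nu^+$ forces
$h_\xi(\nu)$ and $h_\zeta(\nu)$ to be compatible. We may take all $\nu^+$ of the
same length. As $\p$ is free, $r=q|\{\nu^+:\nu\in s\}$ is a condition. The claim
is proved.
\medskip

Write $\p=\bigcap_k O_k$ with $O_k$ open. By (ii), for $i<\lambda$ the set of
$(s,h)$ such that $q|\nu\forces h(\nu)\in\dot D_i$ for all $\nu\in s$ is dense in
$\bS$. For $k\in\omega$, so is the set of $(s,h)$ such that $s$ has level
$m\geq k$ and every tree with $m$th level $s$ lies in $O_k$. By $\MA$ there is a
filter $H\subseteq\bS$ meeting all these sets. The shapes occurring in $H$ are
levels of a condition $r\subseteq q$. This condition forces that
\[\{h(\dot x\rest m):(s,h)\in H\ \mbox{ and $s$ has level }m\}\]
is a directed subset of $\dot{\q}$ meeting every $\dot D_i$. Together with
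\ref{conseq}(2), this finishes the proof.
\end{proof}

\begin{remark}
\label{limits}
In \ref{conseq}(1), ``finitary'' cannot be weakened to ``definable and proper''.
Consider the sequences of reals of countable ordinal length, ordered by
end-extension. This forcing notion is $\sigma$--closed, and the union of a filter
lists at most $\aleph_1$ reals. For each real, the conditions listing it are
dense. So $\MA_{\omega_2}$ fails for this forcing notion whenever
$\con\geq\aleph_2$.
\end{remark}

\end{document}
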